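\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Duality in Last Passage Percolation\\ and a Short Solution of the Slow Bond Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basu, Sidoravicius and Sly proved that an arbitrarily weak defect on the diagonal increases the time constant of Poissonian and of exponential last passage percolation. In particular, any slow bond lowers the current of the totally asymmetric simple exclusion process. We give a short proof of both theorems.

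The main difficulty is to find almost optimal detours from a geodesic at every scale. We work with stationary boundary conditions, where the best weight of a path through a given point of a row is a sum of two independent random walks. By duality, the shapes of these walks steer the nearby geodesics. The existence of a detour thus becomes an elementary event for a random walk.
\end{abstract}

\section{Introduction}

In a system that carries a conserved current, an impurity at a single site can be felt at any distance. It is much less clear whether a very weak impurity has a macroscopic effect, or is washed out by the noise in the bulk. For directed last passage percolation with a defect line, and for the totally asymmetric simple exclusion process (TASEP) with a slow bond, Basu, Sidoravicius and Sly \cite{BSS} showed that the effect is always present. This paper gives a much shorter proof of their two theorems, which we now recall.

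\medskip
\noindent{\bf Maximal increasing subsequence.} Let $\Pi$ be a Poisson process of rate one in $\R^2$, and add to it an independent Poisson process of intensity $\lambda$ on the line $x=y$. Write $L_n^\lambda$ for the largest number of points on an increasing path from $(0,0)$ to $(n,n)$. Without the defect, $\E L_n^0/n\to2$ \cite{LS,VK}.

\begin{maintheorem}\label{t:poisson}
If $\lambda>0$, then $\lim_{n\to\infty}\E L_n^\lambda/n>2$.
\end{maintheorem}

\noindent{\bf The slow bond problem.} Give the vertices of $\Z^2$ independent exponential weights $\xi_{(x,y)}$, of rate $1-\epsilon$ on the diagonal and rate one elsewhere. Write $T_n^\epsilon$ for the largest weight of an oriented path from $(0,0)$ to $(n,n)$. The limit of $\E T_n^\epsilon/n$ is the reciprocal of the current in TASEP with step initial condition and one bond of rate $1-\epsilon$. It equals $4$ when $\epsilon=0$ \cite{Rost}.

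\begin{maintheorem}\label{t:exp}
If $0<\epsilon<1$, then $\lim_{n\to\infty}\E T_n^\epsilon/n>4$.
\end{maintheorem}

Both limits exist by superadditivity. We prove the two theorems together.

\subsection{Background}

The slow bond was introduced by Janowsky and Lebowitz \cite{JL}. Sepp\"al\"ainen \cite{Sep} found the hydrodynamic limit in terms of the unknown current. Simulations suggested a positive critical value of $\epsilon$ \cite{HTN}, while series expansions suggested that it is zero \cite{CLST}. After the question was settled in \cite{BSS}, Basu, Sarkar and Sly \cite{BaSaSl} studied the invariant measures, and Sarkar, Sly and Zhang \cite{SSZ} showed that the change in the current is smaller than every power of $\epsilon$.

The only earlier proof of Theorems \ref{t:poisson} and \ref{t:exp} that we know of is the one in \cite{BSS}. We keep its overall plan, which is to average over translates of the defect and to add up the gains from almost optimal detours at many scales. The auxiliary Lemmas \ref{l:trans}, \ref{l:gain} and \ref{l:upper} also adapt devices from that paper. They are proved here, and no result of \cite{BSS} is used.

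What is new is the construction of the detours, which occupies most of \cite{BSS}. There one conditions on the geodesic. This calls for uniform moderate deviation bounds in parallelograms, percolation estimates along the geodesic, barriers built with the FKG inequality, and a sequential resampling. None of these is needed below.

Our construction draws on ideas from the stationary theory. The duality between geodesics and competition interfaces, and the comparison with stationary models of nearby density, go back to \cite{CG06,BCS}; see Pimentel \cite{Pim} for the application of duality to coalescence. Sums of two independent stationary profiles are used to study geodesics in \cite{BBS,MSZ}, and twin peaks of such sums are studied in a related model in \cite{GH}.

\subsection{Stationary Profiles, Exit Points and the Mean}\label{s:inputs}

Apart from classical facts about random walks, we quote three results. They concern the models without a defect, and all three have proofs by coupling.

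Put $(\X,\kappa)=(\R,1)$ in the Poissonian model and $(\X,\kappa)=(\Z,2)$ in the exponential model. For $s<t$ and $x\le x'$ in $\X$, define $L(x,s;x',t)$ as follows. In the Poissonian model it is the largest number of points in an increasing chain of $\Pi$ in $[x,x']\times(s,t]$. In the exponential model it is the largest weight of an oriented path from $(x,s+1)$ to $(x',t)$, including both ends. For $x>x'$ it is $-\infty$.

Let $|\theta|\le1/10$. Independently of the environment, let $f_0$ be the right-continuous counting function of a Poisson process of rate $1+\theta$ on $\R$, or a two-sided random walk with exponential steps of mean $2+\theta$, according to the model. Set
\begin{equation}\label{e:f}
f_t(x)=\max_{y}\{f_0(y)+L(y,0;x,t)\}.
\end{equation}
This evolution defines a \emph{dual environment}. In the Poissonian model the points of increase of $f_t$ are the particles of Hammersley's process: for each $(a,\tau)\in\Pi$, the first particle to the right of $a$ jumps to $a$ at time $\tau$. If it jumps from $b$, then $(b,\tau)$ is a dual point. In the exponential model the dual weights are
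\[
\check\xi_{(x,t)}=\min\{f_t(x-1),f_{t-1}(x)\}-f_{t-1}(x-1).
\]

\begin{theorem}[Burke property; \cite{AD,CG05}, {\cite[Lemma 4.2]{BCS}}]\label{t:burke}
The increments of $f_t$ have the same law as those of $f_0$. The dual environment in $\X\times(0,t]$ has the law of the original environment, and it is independent of the increments of $f_t$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.4]{CG06}, \cite[Section 3]{EJS}}]\label{t:exit}
There is an absolute constant $C$ such that for $1\le k\le t$, with probability at least $1-Ct^2/k^3$, every maximiser $y$ in \eqref{e:f} lies within distance $k$ of $x-t(1+\theta)^{-2}$.
\end{theorem}

The references bound the distance from the corner at which a maximal path of the stationary model in a quadrant leaves the axes. To get the form above, extend $f$ to negative times and restrict it to a quadrant with its corner on the line through $(x,t)$ of slope $(1+\theta)^2$. For deviations to the right, take the corner at height $0$. For deviations to the left, take it $k$ columns further left on that line.

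\begin{theorem}[{\cite[Section 7]{CG06}, \cite[Theorem 2.1]{EGO}}]\label{t:mean}
There is an absolute constant $C$ such that for $t\ge1$ and $t/2\le x\le2t$,
\[
\E L(0,0;x,t)\ge\kappa(x+t)-(\sqrt x-\sqrt t)^2-Ct^{1/3}.
\]
\end{theorem}

\subsection{Outline of the proof}

Put the defect on the line $x-y=m$, where $|m|=O(n^{2/3})$. If it does not change the time constant, then over a time $n$ it gains only $O(n^{1/3})$. The gain integrated over $m$ is then $O(n)$. We show that the integrated gain is at least $cn\log n$, by finding a contribution $cn$ from each of $c\log n$ scales $r$.

The contribution of scale $r$ comes from detours of the geodesic $\Gamma$. A detour lasts for a time $2r$ and loses a weight of at most $\delta r^{1/3}$. It spends a time of order $r$ in a strip of width of order $r^{2/3}$, which $\Gamma$ avoids during the detour. Integrated over the lines in that strip, it gains $cr$ and costs $O(\delta r)$.

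To find a detour, we use stationary boundary conditions at times $0$ and $n$. The best weight of a path through position $u$ at time $t$ is then $F_t(u)+G_t(u)$, where $F_t$ and $G_t$ are independent random walks. We ask that the sum have a second peak, almost as high as its maximum, at a distance of order $r^{2/3}$ to the right of the maximum. We also ask that both walks fall steeply just beyond the second peak. This has probability bounded away from zero.

Given the two walks, the geodesics from the peaks are competition interfaces in the dual environments, and \emph{these environments are independent of the walks}. So the conditioning does no harm. The steep fall drives the geodesics from the second peak to the left, in both time directions, until they join $\Gamma$.

\medskip
\noindent{\bf Organisation of the paper:} Section \ref{s:prelim} fixes the notation, and Section \ref{s:events} defines the two key events and states bounds on their probabilities. From these we construct a detour in Section \ref{s:detour} and prove the main theorems in Section \ref{s:sum}. The two bounds are proved in Sections \ref{s:dual} and \ref{s:walk}. Section \ref{s:aux} contains the proofs of two auxiliary lemmas.

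\section{Notation and Preliminaries}\label{s:prelim}

Times are integers and positions lie in $\X$. Intervals of positions are subsets of $\X$, and $dm$ denotes Lebesgue or counting measure. Constants $c,C>0$ may change from line to line.

\subsection{Paths and geodesics}

\emph{Position $u$ at time $t$} means the point $(u+t,t)$. We centre the passage times by setting
\[
\cL(u,s;u',t)=L(u+s,s;u'+t,t)-\kappa(u'-u)-2\kappa(t-s).
\]
A \emph{path} is a sequence of positions $\gamma=(\gamma_s,\dots,\gamma_t)$, and its \emph{weight} is $w(\gamma)=\sum_i\cL(\gamma_i,i;\gamma_{i+1},i+1)$. The largest weight of a path with given endpoints is $\cL(\gamma_s,s;\gamma_t,t)$, and a path that attains it is a \emph{geodesic}.

Increasing paths that cross can exchange their tails, so $w(\gamma\wedge\gamma')+w(\gamma\vee\gamma')\ge w(\gamma)+w(\gamma')$. Hence each of the maximisation problems below has a leftmost maximiser. It also follows that leftmost geodesics with ordered endpoints are ordered at all times. We refer to this as \emph{ordering}.

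\subsection{Past and future profiles}

With $f$ as in \eqref{e:f}, call $F_t(u)=f_t(u+t)-\kappa(u+2t)$ a \emph{past profile of slope $\theta$}. For each $t$ it is a random walk in $u$ with drift $\theta$, and
\[
F_t(u)=\max_{u'}\{F_s(u')+\cL(u',s;u,t)\},\qquad s<t.
\]
An \emph{$F$-geodesic from $(u,t)$} is a path on $[0,t]$ with $\gamma_t=u$ and $F_0(\gamma_0)+w(\gamma)=F_t(u)$. We follow it backwards in time.

Rotation by $180$ degrees preserves the law of the environment. It turns a past profile into a \emph{future profile} $G$, which is started at a terminal time and satisfies
\[
G_t(u)=\max_{u'}\{\cL(u,t;u',s)+G_s(u')\},\qquad s>t.
\]
Its slope is again the drift of $u\mapsto G_t(u)$, and its geodesics are followed forwards in time.

Leftmost geodesics of one profile are ordered if their starting points are, and they coincide once they have met. By Theorem \ref{t:exit}, they move at velocity $v=1-(1+\theta)^{-2}$ for a past profile and $v=(1-\theta)^{-2}-1$ for a future profile. In both cases $v=2\theta+O(\theta^2)$.

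\begin{lemma}\label{l:trans}
Let $\pi(s)$ be the position after $s$ steps of the leftmost geodesic of a past or future profile, started from a deterministic point. If $r$ is a power of $2$ and $1\le k\le r^{1/3}$, then
\[
\P\Big(\max_{0\le s\le r}|\pi(s)-\pi(0)-vs|>15kr^{2/3}\Big)\le Ck^{-3}.
\]
\end{lemma}

\subsection{Reinforced environments}

For $m\in\X$ we reinforce the line $x-y=m$, independently of everything else. In the Poissonian model we add points at rate $\lambda$. In the exponential model we add to each weight on the line, independently with probability $\epsilon$, an exponential variable of rate $1-\epsilon$. The new weight is exponential of rate $1-\epsilon$, as its Laplace transform shows. Write $\cL^m\ge\cL$ for the resulting centred passage times, and $\E_m$ for the expectation over the reinforcement alone.

\begin{lemma}\label{l:gain}
There are $c_0>0$, depending only on $\lambda$ or $\epsilon$, and events $\mathcal A_n$ of the unperturbed environment with $\P(\mathcal A_n)\to1$, on which the following holds. Let $\gamma$ be a geodesic on $[s,s+T]\subseteq[0,n]$ with $T\ge n^{1/3}$. Suppose that it stays in $[b,b']\subseteq[-n,n]$, where $b'-b\le T/2$. Then
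\[
\int_{[b-2,\,b'+2]}\E_m\big[(\cL^m-\cL)(\gamma_s,s;\gamma_{s+T},s+T)\big]\,dm\ge c_0T.
\]
\end{lemma}

\subsection{Choice of parameters}

We fix $\lambda$ or $\epsilon$, and then choose the following in order.
\begin{enumerate}
\item $K$ is a large integer, an absolute constant.
\item $\delta=c_0/(56000K)$.
\item $A$ is a large integer, depending on $K$ and $\delta$.
\item $n$ is a power of $64$, large in terms of all of the above.
\end{enumerate}
Put $N=An^{2/3}$ and $I=[-2N,2N]$. The set $\cR$ of \emph{scales} consists of the powers of $64$ in $[n^{1/2},n^{3/4}]$, so $|\cR|\ge c\log n$. At scale $r$ we measure positions in units of $\ell$ and weights in units of $h$, where
\[
\ell=Kr^{2/3},\qquad h=\frac{\ell^2}{2r}=\frac12K^{3/2}\sqrt\ell .
\]

\section{The Key Events}\label{s:events}

From now on $F$ is a past profile started at time $0$, and $G$ is a future profile started at time $n$. Both have slope $0$. The walks $F_0$ and $G_n$ are independent and vanish at the origin. For a path $\gamma$ on $[0,n]$ let
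\[
V(\gamma)=F_0(\gamma_0)+w(\gamma)+G_n(\gamma_n).
\]
Let $V$ be the maximum of $V(\gamma)$ over paths with both endpoints in $I$, and let $\Gamma$ be the leftmost maximiser. Define $V^m$ in the same way with $\cL^m$ in place of $\cL$.

The maximum of $V(\gamma)$ over all paths with $\gamma_t=u$ is
\[
W_t(u)=F_t(u)+G_t(u).
\]
The leftmost path attaining it, denoted $\gamma^{u,t}$, consists of the leftmost $F$- and $G$-geodesics from $(u,t)$. The profile $F$ up to time $t$, with its geodesics, is independent of the profile $G$ from time $t$ on, with its geodesics.

In this section we fix $r\in\cR$, a time $t\in[r,n-r]$ and a position $z\in\ell\Z\cap[-N,N]$.

\subsection{The twin peaks event $E_z$}

Let $\varphi(y)=300\min\{(y-7)_+,1\}$. Say that a function $U$ on $\X$ \emph{has a cliff} if
\[
\Big|\frac{U(z+\ell y)-U(z)}{h}+\varphi(y)\Big|\le\frac{1+|y|}{200}\qquad\text{whenever }z+\ell y\in\X .
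\]
The event $E_z$ is that the following three conditions hold.
\begin{enumerate}
\item Both $F_t$ and $G_t$ have a cliff.
\item All maximisers of $W_t$ on $[-3N,3N]$ lie in $[z,z+\ell)$.
\item $\max_{[z+6\ell,z+7\ell]}W_t\ge\max_{[-3N,3N]}W_t-\delta r^{1/3}$.
\end{enumerate}
It depends only on the increments of the two walks.

\begin{theorem}\label{t:peaks}
There is $p>0$, depending only on $K$ and $\delta$, such that $\P(E_z)\ge p\ell/N$.
\end{theorem}

\subsection{The steering events $S_z^\pm$}

Define $P_s(y)$ so that the leftmost $F$-geodesic from $(z+\ell y,t)$ has position $z+\ell P_s(y)$ at time $t-s$. The event $S_z^-$ is that
\begin{enumerate}
\item[(i)] $P_s(1)\le3$ and $P_s(7)\le9$ for $0\le s\le r$;
\item[(ii)] $P_s(6)\ge5$ for $0\le s\le r/2000$;
\item[(iii)] $P_r(0)=P_r(7)$.
\end{enumerate}
The event $S_z^+$ is defined in the same way, with $G$-geodesics and the times $t+s$.

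\begin{theorem}\label{t:steer}
On the event that $F_t$ has a cliff, the conditional probability of $S_z^-$ given the increments of $F_t$ is at least $1/2$. The same holds for $G_t$ and $S_z^+$.
\end{theorem}

We prove these theorems in Sections \ref{s:dual} and \ref{s:walk}, and first deduce the main results from them.

\section{An Almost Optimal Detour at One Scale}\label{s:detour}

Let $T=\lfloor r/2000\rfloor$. Call $(t,r)$ \emph{successful} if there are $z\in[-N,N]$ and a path $\Gamma'$ on $[0,n]$ such that
\begin{enumerate}
\item[(a)] $\Gamma'=\Gamma$ outside $(t-r,t+r)$, and $V(\Gamma')\ge V-\delta r^{1/3}$;
\item[(b)] $\Gamma_t\ge z$, and $\Gamma_s\le z+3\ell$ for $|s-t|\le r$;
\item[(c)] on $[t-T,t]$ the path $\Gamma'$ is a geodesic and stays in $[z+5\ell,z+9\ell]$.
\end{enumerate}

\begin{theorem}\label{t:success}
For $r\in\cR$ and $t\in[r,n-r]$, the pair $(t,r)$ is successful with probability at least $p/8$.
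\end{theorem}

\begin{proof}
Consider the leftmost $F$-geodesics from $(\pm3N/2,n)$ and $(\pm5N/2,n)$, and the leftmost $G$-geodesics from $(\pm3N/2,0)$. Let $\mathcal G$ be the event that each stays within $N/4$ of its starting position. By Lemma \ref{l:trans}, $\P(\mathcal G^c)\le CA^{-3}$. Since $p$ does not depend on $A$, we can choose $A$ so that $\P(\mathcal G^c)\le p/8$. On $\mathcal G$, ordering shows that $\Gamma$ stays in $[-3N,3N]$, and that $\gamma^{u,t}$ has both endpoints in $I$ whenever $|u|\le5N/4$.

The events $E_z$ are disjoint, and there are at least $N/\ell$ of them. By Theorems \ref{t:peaks} and \ref{t:steer} and the independence of past and future,
\[
\P\Big(\bigcup_zE_z\cap S_z^-\cap S_z^+\Big)\ge\frac14\sum_z\P(E_z)\ge\frac p4 .
\]
So it suffices to show that $(t,r)$ is successful on $\mathcal G\cap E_z\cap S_z^-\cap S_z^+$.

Let $X\in[z,z+\ell)$ be the leftmost maximiser of $W_t$ on $[-3N,3N]$. Then
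\[
V\ge V(\gamma^{X,t})=W_t(X)\ge W_t(\Gamma_t)\ge V(\Gamma)=V,
\]
so equality holds throughout. As $\Gamma$ is the leftmost maximiser, $\Gamma\le\gamma^{X,t}$. As $\Gamma_t$ maximises $W_t$, this forces $\Gamma_t=X$. Thus $\Gamma$ is an optimal path through $(X,t)$, and hence $\Gamma=\gamma^{X,t}$.

Let $X'$ maximise $W_t$ on $[z+6\ell,z+7\ell]$ and put $\Gamma'=\gamma^{X',t}$. Then $V(\Gamma')=W_t(X')\ge V-\delta r^{1/3}$. By (iii) and ordering, $\Gamma'$ agrees with $\Gamma$ at the times $t\pm r$ and beyond them, which gives (a). Properties (b) and (c) follow from (i), (ii) and ordering.
\end{proof}

\section{Adding up the Detours over Scales and Locations}\label{s:sum}

\subsection{Averaging over the reinforced line}

\begin{proposition}\label{p:log}
There is $c>0$, independent of $n$, such that $\int_I\E[V^m-V]\,dm\ge cn\log n$.
\end{proposition}

\begin{proof}
Consider the pairs $(t,r)$ in which $r\in\cR$ and $t\in[0,n]$ is an odd multiple of $r$. There are $n/(2r)$ pairs at scale $r$. Two of the windows $[t-r,t+r]$ are either nested or have disjoint interiors. For each successful pair choose $z$ and $\Gamma'$, and put
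\[
J_{t,r}=[z+4\ell,z+10\ell]\subseteq I,\qquad
\beta_{t,r}(m)=\E_m\big[(\cL^m-\cL)(\Gamma'_{t-T},t-T;\Gamma'_t,t)\big].
\]

Fix $m$. We claim that the successful pairs with $m\in J_{t,r}$ have windows with disjoint interiors. Otherwise there are two of them, $(t,r)$ and $(t',r')$, with $r'<r$ and $|t'-t|\le r$. Applying (b) to both gives
\[
m-10\ell'\le z'\le\Gamma_{t'}\le z+3\ell\le m-\ell,
\]
which is impossible because $\ell\ge16\ell'$.

We can therefore insert all these detours into $\Gamma$ at once. We then replace the segment in (c) of each detour by a geodesic of the reinforced environment. This gives
\[
\E_mV^m-V\ge\sum_{(t,r)\text{ successful}}\mathbf 1\{m\in J_{t,r}\}\big(\beta_{t,r}(m)-\delta r^{1/3}\big).
\]
Now integrate over $m$. On $\mathcal A_n$, by Lemma \ref{l:gain} and the choice of $\delta$, each successful pair contributes at least
\[
c_0T-7\ell\delta r^{1/3}\ge\frac{c_0r}{4000}-7K\delta r=\frac{c_0r}{8000}.
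\]
Off $\mathcal A_n$ we use $V^m\ge V$. By Theorem \ref{t:success},
\[
\int_I\E[V^m-V]\,dm\ge\sum_{r\in\cR}\frac n{2r}\Big(\frac p8-\P(\mathcal A_n^c)\Big)\frac{c_0r}{8000}\ge cn\log n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{t:poisson} and \ref{t:exp}}

\begin{lemma}\label{l:upper}
Suppose that the limit in Theorem \ref{t:poisson} or Theorem \ref{t:exp} is at most $2\kappa$. Then $\E[V^m-V]\le C_An^{1/3}$ for all $m$, where $C_A$ depends only on $A$.
\end{lemma}

\begin{proof}
The sequence $a_k=\E\cL^m(0,0;0,k)$ is superadditive. The square $[0,k]^2$ lies in a square of side $k+O(|m|+1)$ with two corners on the reinforced line. So the hypothesis gives $\lim a_k/k\le0$, and hence $a_k\le0$ for every $k$.

Let $M$ be the maximum of $\cL^m(u,0;u',n)$ over $u,u'\in I$, attained at $(U,U')$. This pair is independent of the environment outside $\X\times(0,n]$. By Theorem \ref{t:mean},
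\[
0\ge a_{3n}\ge\E\cL(0,-n;U,0)+\E M+\E\cL(U',n;0,2n)\ge\E M-C_An^{1/3}.
\]
By Doob's inequality, the maxima of $F_0$ and $G_n$ over $I$ have expectation at most $C\sqrt N$. Thus $\E V^m\le C_An^{1/3}$. Finally, $\E V\ge\E\cL(0,0;0,n)\ge-Cn^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:poisson} and \ref{t:exp}]
If either theorem failed, Lemma \ref{l:upper} would give
\[
\int_I\E[V^m-V]\,dm\le(4N+1)C_An^{1/3}=O(n).
\]
This contradicts Proposition \ref{p:log} for large $n$.
\end{proof}

\section{Duality and Steering}\label{s:dual}

\subsection{Geodesics do not cross dual geodesics}

The next lemma is a form of the duality in \cite{CG06,BCS,Pim}. We include a proof, with attention to ties in the Poissonian model. It uses the untilted coordinates of Section \ref{s:inputs}. Write $\check L$ for the passage times of the dual environment, and read $f_t(x-)$ as $f_t(x-1)$ on the lattice.

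\begin{lemma}\label{l:dual}
Fix $s<t$. Let $P(X)$ be the leftmost maximiser of $y\mapsto f_s(y)+L(y,s;X,t)$. For every $x$ there is a maximiser $D(x)$ of $y\mapsto\check L(x,s;y,t)-f_t(y-)$ such that, for all $X$,
\begin{equation}\label{e:galois}
P(X)<x\iff X<D(x).
\end{equation}
The same is true if $P$ is the rightmost maximiser.
\end{lemma}

\begin{proof}
We find $D(x)$ by showing that
\begin{equation}\label{e:tight}
\check L(x,s;y,t)\le f_t(y-)-f_s(x-)\quad\text{for all $y$, with equality at $y=D(x)$.}
\end{equation}

\emph{Exponential model.} Maximisers are unique, and both \eqref{e:galois} and \eqref{e:tight} are preserved under composition. So we may take $t=s+1$. Mark the site $y$ if $f_s(y)>f_t(y-1)$. Since
\[
f_t(y)=\xi_{(y,t)}+\max\{f_t(y-1),f_s(y)\},
\]
$P(X)$ is the last marked site at or before $X$. Let $D(x)$ be the first marked site at or after $x$. Then each side of \eqref{e:galois} says that $[x,X]$ has no marked site. We have $\check\xi_{(y,t)}\le f_s(y)-f_s(y-1)$, with equality at unmarked sites. We also have $\check\xi_{(y,t)}\le f_t(y-1)-f_s(y-1)$, with equality at marked sites. Summing along the row, with the second bound at the last site, gives \eqref{e:tight}.

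\emph{Poissonian model.} Here we use real times. A jump from $b$ to $a$ at time $\tau$ adds $\mathbf 1_{[a,b)}$ to $f$. The function $f_\tau(y-)$ is nondecreasing in both variables and rises by one at each dual point. This gives the inequality in \eqref{e:tight}. We now trace a path $q$ backwards from $(X,t)$ and a path $d$ forwards from $(x,s)$.

For the rightmost maximiser, the paths stay put except as follows. At a jump from $b$ to $a$ at time $\tau$, set $q(\tau-)=a$ if $q(\tau)\in[a,b)$, and set $d(\tau)=b$ if $d(\tau-)\in(a,b]$.

For the leftmost maximiser, the paths follow particles, which we label in increasing order. Start $q$ on the last particle at or before $X$, and start $d$ on the first particle at or after $x$. When particle $j$ jumps at time $\tau$, set $q(\tau-)=j-1$ if $q(\tau)=j$, and set $d(\tau)=j+1$ if $d(\tau-)=j$.

In both constructions, $f$ drops along $q$ exactly when $q$ collects a point of $\Pi$. Likewise $f(\cdot-)$ rises along $d$ exactly when $d$ collects a dual point. Each path makes finitely many moves, because $f$ grows linearly in space while passage times across a strip of bounded height grow sublinearly. So $q$ ends at a maximiser, and the endpoint $D(x)$ of $d$ gives equality in \eqref{e:tight}.

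Any optimal path from $(X,t)$ must collect a point of $\Pi$ whenever $f$ drops along it. By induction over the jumps, it stays weakly to the left of $q$ in the first construction and weakly to the right of $q$ in the second. Thus $q$ ends at $P(X)$. Finally, the rules give
\[
q(\tau-)<d(\tau-)\iff q(\tau)<d(\tau)
\]
at every jump. Comparing the times $s$ and $t$ gives \eqref{e:galois}.
\end{proof}

We use only three consequences of \eqref{e:galois}:
\begin{enumerate}
\item[(D1)] If $D(x)>X$, then $P(X)\le x$.
\item[(D2)] If $D(x)<X$, then $P(X)\ge x$.
\item[(D3)] If $P(X)<P(X')$, then $D(x)\in[X,X']$ for some $x\le P(X')$.
\end{enumerate}
For (D3), take $x=P(X')$. These also hold for the leftmost geodesics of a future profile. Indeed, rotating the rightmost case of the lemma gives $P(X)\le x\iff X\le D(x)$, and in (D3) one takes $x=P(X)$.

\subsection{Proof of Theorem \ref{t:steer}}

We treat $F$. The proof for $G$ is the same with past and future exchanged.

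Write positions as $z+\ell y$, write times as $t-\sigma r$ with $\sigma\in(0,1]$, and divide weights by $h$. Let $\check\cL(x,\sigma;y)$ be the centred dual passage time in these units, from position $x$ at time $t-\sigma r$ to position $y$ at time $t$. Put
\[
g(y)=\frac{F_t(z)-F_t\big((z+\ell y)-\big)}h .
\]
If $F_t$ has a cliff and $n$ is large, then $|g(y)-\varphi(y)|\le(1+|y|)/100$ for all $y$. Lemma \ref{l:dual} provides a maximiser $D(x,\sigma)$ of $\check\cL(x,\sigma;\cdot)+g$ for which (D1)--(D3) hold with $P=P_{\sigma r}$.

\medskip
\noindent{\bf Step 1: a likely event in the dual environment.}
For each $\theta\in\{-1,1,11,1000\}$, start a future profile of slope $\theta\ell/(2r)$ at time $t$ in the dual environment, using an independent walk. Let $g^\theta$ be this walk in the new units, with $g^\theta(0)=0$. It has drift $\theta$, and the geodesics of the profile have velocity $\theta+o(1)$ as $n\to\infty$. Let $Z^\theta(x,\sigma)$ be the leftmost maximiser of $\check\cL(x,\sigma;\cdot)+g^\theta$. Define $\mathcal D$ to be the event that, for all four values of $\theta$,
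\begin{align}
|g^\theta(y)-\theta y|&\le(1+|y|)/100&&\text{for all }y,\label{e:D1}\\
|Z^\theta(x,\sigma)-x-\theta\sigma|&\le1/100&&\text{for all }|x|\le10\text{ and }\sigma\in(0,1].\label{e:D2}
\end{align}
By Theorem \ref{t:burke}, $\mathcal D$ is independent of the increments of $F_t$.

The variance of $g^\theta(y)$ is at most $C|y|K^{-3}$. By Kolmogorov's inequality on dyadic intervals, \eqref{e:D1} fails with probability at most $CK^{-3}$.

For \eqref{e:D2}, start leftmost geodesics at $\sigma=1$ from a grid in $[-1100,1100]$ with spacing between $1/800$ and $1/400$. By Lemma \ref{l:trans}, except with probability $CK^{-3}$, each of them stays within $1/400$ of the line of velocity $\theta$ through its starting point. In that case any $(x,\sigma)$ with $|x|\le10$ lies between two of them that end within $3/400$ of $x+\theta\sigma$. Ordering then gives \eqref{e:D2}. So $\P(\mathcal D)\ge1/2$ for large $K$.

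\medskip
\noindent{\bf Step 2: a cliff and $\mathcal D$ together imply $S_z^-$.}
Let $\Delta_\theta=g-g^\theta$. Then
\[
|\Delta_\theta(y)-\varphi(y)+\theta y|\le(1+|y|)/50 .
\]
The points $D$ and $Z^\theta$ maximise $\check\cL+g$ and $\check\cL+g^\theta$ respectively. Adding the two resulting inequalities cancels the passage times and leaves
\begin{equation}\label{e:compare}
\Delta_\theta\big(D(x,\sigma)\big)\ge\Delta_\theta\big(Z^\theta(x,\sigma)\big).
\end{equation}

\emph{Proof of (i).} Let $b\in\{1,7\}$ and $Z=Z^{-1}(b+2,\sigma)\ge b+0.99$. Then $\Delta_{-1}(Z)>b+\frac12$, while $\Delta_{-1}(y)<b+\frac12$ for all $y\le b$. By \eqref{e:compare}, $D(b+2,\sigma)>b$. So $P_{\sigma r}(b)\le b+2$ by (D1).

\emph{Proof of (ii).} Let $\sigma\le1/2000$ and $Z=Z^{1000}(5,\sigma)\in[4.99,5.51]$. Then $\Delta_{1000}(Z)>-5600$, while $\Delta_{1000}(y)<-5600$ for all $y\ge6$. By \eqref{e:compare}, $D(5,\sigma)<6$. So $P_{\sigma r}(6)\ge5$ by (D2).

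\emph{Proof of (iii).} Suppose that $P_r(0)<P_r(7)$. By (D3) and (i), $D(x,1)\in[0,7]$ for some $x\le9$. On $[0,7]$ both $\Delta_1$ and $\Delta_{11}$ are at most $1/50$. If $x\le-2$, then $Z^1(x,1)\le Z^1(-2,1)\le-0.99$, so $\Delta_1(Z^1(x,1))>0.9$. If $-2\le x\le9$, then $Z^{11}(x,1)\in[8.99,20.01]$, so $\Delta_{11}(Z^{11}(x,1))>300-221$. Either case contradicts \eqref{e:compare}. \qed

\section{The Probability of Twin Peaks}\label{s:walk}

Let $(S^1_k,S^2_k)_{k\ge0}$ be the increments of $(F_t,G_t)$ from a fixed position in a fixed direction. Their sum $S_k=S^1_k+S^2_k$ is a symmetric walk. It has two-sided exponential steps in the exponential model, and it is a continuous time simple random walk in the Poissonian model. We use the classical estimate
\begin{equation}\label{e:ballot}
\frac{cb}{\sqrt M}\le\P\Big(\sup_{k\le M}S_k\le b\Big)\le\frac{Cb}{\sqrt M},\qquad1\le b\le\sqrt M;
\end{equation}
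see \cite[Section 5.1]{LL}, or use the reflection principle for the simple random walk. The upper bound holds trivially for larger $b$.

\begin{lemma}\label{l:outer}
There are absolute constants $a,c>0$ such that, for integers $1\le\ell\le M$,
\[
\P\Big(\sup_{k\le M}S_k\le\sqrt\ell,\ \text{ and }\ |S^1_k|+|S^2_k|\le a\sqrt\ell\,(1+k/\ell)\text{ for all }k\Big)\ge c\sqrt{\ell/M}.
\]
\end{lemma}

\begin{proof}
Let $B=\{\sup_{k\le M}S_k\le\sqrt\ell\}$. For $j\ge0$ and $a\ge2$, let
\[
Y_j=\sup_{k\le2^j\ell}\big(|S_k^1|+|S_k^2|\big),\qquad B_j=\{Y_j>a2^{j-1}\sqrt\ell\}.
\]
The event in the lemma contains $B\setminus\bigcup_jB_j$. Doob's inequality gives $\E Y_j^4\le C4^j\ell^2$. If $2^j\ell\le M/2$, then the Markov property at $2^j\ell$ and \eqref{e:ballot} give
\[
\P(B\cap B_j)\le\frac{C\,\E[Y_j;B_j]}{\sqrt M}\le\frac{C\,\E Y_j^4}{(a2^j\sqrt\ell)^3\sqrt M}\le Ca^{-3}2^{-j}\sqrt{\ell/M}.
\]
If $2^j\ell>M/2$, the same bound follows from $\P(B_j)\le Ca^{-4}4^{-j}$. Sum over $j$, compare with $\P(B)\ge c\sqrt{\ell/M}$, and take $a$ large.
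\end{proof}

\begin{proof}[Proof of Theorem \ref{t:peaks}]
Put $\hat F(y)=(F_t(z+\ell y)-F_t(z))/h$, define $\hat G$ likewise, and let $\hat W=\hat F+\hat G$. Note that $\sqrt\ell/h=2K^{-3/2}$ and $\delta r^{1/3}/h=2\delta K^{-2}$. Write $\omega=\max_{[-1,8]}\hat W$, and consider the following conditions on $[-1,8]$:
\begin{gather*}
\max|\hat F+\varphi|<\tfrac1{400},\qquad\max|\hat G+\varphi|<\tfrac1{400},\qquad
\max\{\hat W(-1),\hat W(8)\}<\omega-2K^{-3/2},\\
\max_{[-1,0]\cup[1,8]}\hat W<\omega,\qquad\max_{[6,7]}\hat W>\omega-2\delta K^{-2}.
\end{gather*}
They define an open set of pairs of functions in the uniform norm. For large $K$ this set contains $(\psi-\varphi,-\varphi)$, where $\psi\ge0$ is continuous and consists of a bump of height $1/500$ in $(0,1)$ and a slightly lower bump in $(6,7)$.

As $\ell\to\infty$, the pair $(\hat F,\hat G)$ converges in law to two independent Brownian motions, whose variance depends only on $K$ and the model. Wiener measure has full support. So for large $n$ the conditions hold with probability at least some $p_0=p_0(K,\delta)>0$.

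Now impose the event of Lemma \ref{l:outer} with $M=4N$ twice, to the left of $z-\ell$ and to the right of $z+8\ell$. The three events involve disjoint sets of increments. They therefore hold together with probability at least $p_0c^2\ell/(4N)$.

When they do, $W_t$ stays strictly below its central maximum on the rest of $[-3N,3N]$. This gives conditions 2 and 3 of $E_z$. If $K$ is so large that $2aK^{-3/2}\le1/400$, then both walks have a cliff as well.
\end{proof}

\section{Transversal Fluctuations and the Gain from Reinforcement}\label{s:aux}

\begin{proof}[Proof of Lemma \ref{l:trans}]
Let $Y(s)=\pi(s)-\pi(0)-vs$. Put $s_j=2^{-j}r$ and $k_j=2^{-j/6}kr^{2/3}$, for those $j\ge0$ with $s_j\ge kr^{2/3}$. Then $1\le k_j\le s_j$. The smallest step, $s_*$, is less than $2kr^{2/3}$.

Each multiple $s\in(0,r]$ of $s_*$ is an odd multiple of exactly one $s_j$. Set $s'=s-s_j$, and define $b(s)=b(s')+k_j+1$, with $b(0)=0$. Then $b(s)\le\sum_j(k_j+1)\le11kr^{2/3}$.

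Start a leftmost geodesic at step $s'$ from the first position at or after $\pi(0)+vs'+b(s')$. By Theorem \ref{t:exit}, it exceeds $\pi(0)+vs+b(s)$ at step $s$ with probability at most $Cs_j^2/k_j^3=Ck^{-3}2^{-3j/2}$. At most $2^j$ values of $s$ correspond to a given $j$, so these probabilities sum to at most $Ck^{-3}$. If none of these events occurs, then ordering and induction give $Y(s)\le b(s)$ at every multiple of $s_*$. The lower bound $Y(s)\ge-b(s)$ is proved in the same way.

The untilted coordinate of a path is monotone in time, and $|v|\le1$. So between consecutive multiples of $s_*$, the value of $|Y|$ exceeds its maximum at those two times by at most $2s_*<4kr^{2/3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:gain}]
In the exponential model, the lattice path corresponding to $\gamma$ has at least $T$ vertices. Each lies on a line $x-y=m$ with $m\in[b-1,b']$, and gains $\epsilon/(1-\epsilon)$ in expectation when that line is reinforced. So we can take $c_0=\epsilon$, with no exceptional event.

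In the Poissonian model, $\gamma$ gives a longest chain in a rectangle of height $T$ and width between $T/2$ and $3T/2$. The rectangle lies in $[-2n,2n]^2$, and the points of the chain satisfy $x-y\in[b-1,b'+1]$. Call the gap between two consecutive points \emph{thin} if one of its two coordinates is at most $\eta$, where $\eta<1$ is a small absolute constant. Let $\mathcal A_n$ be the event that the following hold in $[-2n,2n]^2$ for every integer $T\ge n^{1/3}$.
\begin{enumerate}
\item Among any $\lfloor T/2\rfloor-1$ consecutive unit lattice squares along a diagonal, at least $T/5$ contain a point of $\Pi$.
\item With $k=\lceil T/6\rceil$, no chain of $k+1$ points has both total $\ell^1$-length at most $3T$ and at least $k/2$ thin gaps.
\end{enumerate}
Since $1-e^{-1}>2/5$, the first property fails with probability at most $Cn^2e^{-cT}$. For the second, note that the integral of $e^{-x-y}$ is $1$ over all gaps $(x,y)$ and at most $2\eta$ over the thin ones. So the expected number of offending chains is at most
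\[
16n^2e^{3T}2^k(2\eta)^{k/2}\le16n^2e^{-k}
\]
if $\eta$ is small. Summing over $T$ gives $\P(\mathcal A_n)\to1$.

On $\mathcal A_n$ our longest chain has at least $T/5$ points, so at least $T/12$ of its gaps are not thin. The rectangle spanned by such a gap contains a square of side $\eta$ at its lower left corner. All points of the reinforced line in these squares can be added to the chain. The squares meet only lines with $m\in[b-2,b'+2]$. For each square, the expected number of added points has integral over $m$ at least $\lambda\eta^2$. So we can take $c_0=\lambda\eta^2/12$.
\end{proof}

\end{document}
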